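\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\cf}{{\em cf.\ }}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\we}{\wedge}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Mcolim}{\operatorname{\mathsf{Mcolim}}}
\newcommand{\Tria}{\operatorname{Tria}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cq}{{\mathcal Q}}
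\newcommand{\cu}{{\mathcal U}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}

\begin{document}
\title{Recollement data via dg quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Nicol\'as and M.~Saor\'in proved that every recollement of the derived category of a $k$-flat dg category comes from a homological epimorphism which is bijective on objects. We give a short proof, over any commutative ring $k$, in which the epimorphism is written down by a formula: one adjoins a contracting homotopy to the torsion part of each representable module. Their parametrization of recollements follows at once. In an independent last section we also shorten the proof of the bijection between smashing subcategories and idempotent ideals of compact objects.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

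Recollements of a triangulated category \cite{BBD} correspond to \emph{TTF triples} $(\cx,\cy,\cz)$, in which both $(\cx,\cy)$ and $(\cy,\cz)$ are t-structures. A dg functor $F:\ca\ra\cb$ is a \emph{homological epimorphism} if the restriction $F_{*}:\cd\cb\ra\cd\ca$ is fully faithful, a notion which goes back, for algebras, to W.~Geigle and H.~Lenzing \cite{GL}. The essential image of such an $F_{*}$ is the central class of a TTF triple on $\cd\ca$. The main theorem of P.~Nicol\'as and M.~Saor\'in \cite[sections 4 and 5]{NS} is the converse: if $\ca$ is $k$-flat, then every TTF triple on $\cd\ca$ arises in this way, and $F$ can be taken bijective on objects.

The difficulty is to produce a genuine dg functor starting in $\ca$ itself. K.~Br\"uning and B.~Huber had obtained a zigzag of morphisms for dg algebras, and a single morphism for cofibrant ones \cite{Huber}. The proof in \cite{NS}, which is the only one we know in full generality, is a double centralizer construction. One forms the dg category of $\ch$-injective models of the localized representable modules, takes an $\ch$-injective resolution of the resulting bimodule, and forms a second dg category of endomorphisms. A chain of quasi-isomorphisms identifies the result, and a criterion in terms of bimodules and derived tensor products shows that it is a homological epimorphism. Later work, for instance \cite[section 2]{BS}, relies on this theorem.

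Our aim is to replace this construction by a formula. Suppose that $A$ is a dg algebra. Let $X$ be a semi-free model of the part of the module $A$ lying in $\cx$, and let $E$ be its dg algebra of endomorphisms. Adjoin to $E$ a symbol $h$ of degree $-1$ with $dh=\id_{X}$. The endomorphisms of the module $A$ then become
\[B=A\ \oplus\ \bigoplus_{n\geq 0}\Hom(X,A)\otimes_{k}kh\otimes_{k}(E\otimes_{k}kh)^{\otimes n}\otimes_{k}X,
\]
and the inclusion $A\subseteq B$ is the required homological epimorphism. The reason is that adjoining $h$ kills $X$ and, up to quasi-isomorphism, does not change the cone of $X\ra A$. No injective resolution, derived category of bimodules or derived tensor product is needed.

Adjoining contracting homotopies is V.~Drinfeld's construction of the dg quotient \cite[3.1]{Drinfeld}, and the idea of recognizing a quotient through its restricted representable modules is also in \cite[1.3, 1.4]{Drinfeld}. The closest use of it known to us is by J.~Chuang and A.~Lazarev \cite[Theorem 5.5]{CL}. They localize a cofibrant dg algebra $A$ at a thick subcategory of \emph{perfect} modules by localizing the endomorphism algebra of $A\oplus X$ at an idempotent (\cf also \cite[Remark 9.7]{BCL}). The sum displayed above is a bar construction for the cellular approximation formula of W.~G.~Dwyer and J.~P.~C.~Greenlees \cite{DG}, again stated there for perfect complexes. Our contribution consists of two observations:
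\begin{enumerate}[1)]
\item The construction works for any smashing subcategory, without compactness, if the objects one kills are the torsion parts of the representable modules.
\item The flatness hypotheses of \cite{Drinfeld} would concern complexes such as $E$, which are infinite products and over which we have no control. They can be avoided, because a single complex of morphisms stays acyclic after every tensor product (Lemma \ref{Flatness}).
\end{enumerate}

\subsection{Contents}

Section \ref{Preliminaries} fixes notation and lists the standard facts we use. Section \ref{Epimorphisms} contains the whole proof of the main theorem (Theorem \ref{Main}), and section \ref{Parametrization} deduces the parametrization of recollements. Section \ref{Ideals} is not needed for these results. It treats the other parametrization of \cite{NS}, by ideals of compact objects, together with H.~Krause's version of it \cite{Krause2005}. No result of \cite{NS} is used, and no theorem about dg quotients either. References to \cite{NS} follow the numbering of its first arXiv version.

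\section{Notation and preliminary results}\label{Preliminaries}

We work over a commutative ring $k$, and $\otimes$ means $\otimes_{k}$.

\subsection{Smashing subcategories and d\'evissage}\label{Smashing}

Let $\cd$ be a triangulated category with small coproducts. A strictly full triangulated subcategory is \emph{localizing} if it is closed under small coproducts. For a class of objects $\cg$, we write $\Tria(\cg)$ for the smallest localizing subcategory containing $\cg$, and $\cg^{\bot}$ for the class of objects receiving no non-zero morphism from any shift of an object of $\cg$. The class ${}^{\bot}\cg$ is defined dually. If $\cd=\Tria(\cg)$ and a coproduct-preserving triangle functor on $\cd$ takes $\cg$ into a localizing subcategory, then it takes all of $\cd$ into that subcategory. We call this \emph{d\'evissage}.

A localizing subcategory $\cx$, with $\cy:=\cx^{\bot}$, is an \emph{aisle} if every object $M$ fits into a triangle
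\[\tau_{\cx}M\ra M\ra\tau^{\cy}M\ra(\tau_{\cx}M)[1]
\]
with $\tau_{\cx}M\in\cx$ and $\tau^{\cy}M\in\cy$. This happens exactly when the inclusion of $\cx$ has a right adjoint \cite{KV}. In that case $\cx={}^{\bot}\cy$, and $\tau_{\cx}$, $\tau^{\cy}$ are triangle endofunctors of $\cd$. The aisle is \emph{smashing} if $\cy$ is localizing too. A coproduct of triangles as above is then another such triangle, so $\tau_{\cx}$ and $\tau^{\cy}$ preserve coproducts. In a TTF triple $(\cx,\cy,\cz)$ we have $\cy=\cx^{\bot}={}^{\bot}\cz$ and $\cz=\cy^{\bot}$. Hence $\cx$ is smashing and determines the triple.

\subsection{Dg modules}\label{Modules}

Let $\ca$ be a small dg category. We write $\cc_{dg}\ca$ for the dg category of right dg $\ca$-modules, $\Hom(M,N)$ for its complexes of morphisms, and $A^{\we}:=\ca(?,A)$, so that $\Hom(A^{\we},M)=M(A)$. A module is \emph{semi-free} if it is the union of a chain $0=M_{0}\subseteq M_{1}\subseteq\dots$ of dg submodules whose factors are direct sums of shifts of representable modules. Its underlying graded module is then itself such a direct sum. We use the following basic facts \cite[sections 3, 4 and 6]{Keller}:
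\begin{enumerate}[1)]
\item Every module receives a quasi-isomorphism from a semi-free one, and $H^{n}\Hom(P,M)=(\cd\ca)(P,M[n])$ whenever $P$ is semi-free.
\item The $A^{\we}$ are compact and $\cd\ca=\Tria(\{A^{\we}\}_{A\in\ca})$.
\item The restriction $F_{*}:\cd\cb\ra\cd\ca$ along a dg functor has a left and a right adjoint. In particular, it preserves coproducts.
\end{enumerate}

Call a complex of $k$-modules \emph{flat} if tensoring with it preserves acyclic complexes. The dg category $\ca$ is \emph{$k$-flat} if all the $\ca(A,A')$ are flat. Flatness passes to shifts, direct sums, degreewise split extensions and unions of chains. Hence a semi-free module over a $k$-flat dg category has flat values.

\subsection{V. Drinfeld's construction}\label{Construction}

Let $\cc$ be a dg category and let $(X_{i})$ be a family of objects indexed by a set. Following \cite[3.1]{Drinfeld}, let $\cq\supseteq\cc$ be the dg category, with the same objects, obtained by freely adjoining morphisms $h_{i}:X_{i}\ra X_{i}$ of degree $-1$ with $dh_{i}=\id_{X_{i}}$. Explicitly, $\cq(M,N)$ is the direct sum of $\cc(M,N)$ and of the graded modules
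\begin{equation}\label{words}
\cc(X_{i_{n}},N)\otimes kh_{i_{n}}\otimes\cc(X_{i_{n-1}},X_{i_{n}})\otimes\dots\otimes kh_{i_{1}}\otimes\cc(M,X_{i_{1}}),
\end{equation}
for all $n\geq 1$ and all $i_{1},\dots,i_{n}$. Composition is concatenation of words, and the differential is given by the Leibniz rule. The words with at most $n$ letters $h$ span a subcomplex. For $n\geq 1$, the $n$th factor of this exhaustive filtration is the direct sum of the tensor products of complexes \eqref{words}, where $kh_{i}=k[1]$.

\section{Homological epimorphisms from dg quotients}\label{Epimorphisms}

In this section $\ca$ is a small $k$-flat dg category, $\cx$ is a smashing subcategory of $\cd\ca$ and $\cy:=\cx^{\bot}$.

\subsection{The r\^ole of flatness}\label{Flatness}

Flatness is used only in the following lemma. When $k$ is a field, it says no more than that $\cx$ is orthogonal to $\cy$.

\begin{lemma}
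If $X\in\cx$ and $Y\in\cy$ are semi-free, then $K\otimes\Hom(X,Y)$ is acyclic for every complex $K$ of $k$-modules.
\end{lemma}
\begin{proof}
Since $Y$ has flat values, $?\otimes Y$ induces a coproduct-preserving triangle functor $\cd k\ra\cd\ca$. It takes $k$ into $\cy$, so $K\otimes Y\in\cy$ by d\'evissage. Therefore $\Hom(X,K\otimes Y)$ is acyclic.

Every complex is a filtered colimit of bounded complexes of finitely presented modules, so we may assume that $K$ is one of these. Then the canonical morphism
\[K\otimes\Hom(X,Y)\ra\Hom(X,K\otimes Y)
\]
is an isomorphism. Indeed, as a graded module $X$ is a direct sum of shifts of representables, so $\Hom(X,?)$ is a product of shifted evaluation functors, and tensoring with a finitely presented module commutes with products.
\end{proof}

\subsection{Killing the torsion of the representable modules}\label{Killing}

For each $A\in\ca$ choose a semi-free model $X_{A}$ of $\tau_{\cx}(A^{\we})$, and a morphism of dg modules $X_{A}\ra A^{\we}$ representing the canonical one. Its mapping cone $Y_{A}$ is semi-free and lies in $\cy$. Let $\cq$ be the result of applying subsection \ref{Construction} to $\cc_{dg}\ca$ and the family $(X_{A})_{A\in\ca}$. Define a dg category $\cb$, with the same objects as $\ca$, by
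\[\cb(A,A'):=\cq(A^{\we},A'^{\we}).
\]
The inclusions $\ca(A,A')=\Hom(A^{\we},A'^{\we})\subseteq\cb(A,A')$ form a dg functor $F:\ca\ra\cb$ which is the identity on objects.

\begin{proposition}
For each $A\in\ca$, the module $F_{*}((FA)^{\we})$ lies in $\cy$, and the cone of the morphism $A^{\we}\ra F_{*}((FA)^{\we})$ induced by $F$ lies in $\cx$.
\end{proposition}
\begin{proof}
Consider the dg functor
\[L:\cc_{dg}\ca\ra\cc_{dg}\ca,\qquad (LM)(A'):=\cq(A'^{\we},M),
\]
and the natural inclusion $\eta_{M}:M\ra LM$. The morphism in the statement is $\eta_{A^{\we}}$. It appears in the commutative square
\[\xymatrix{A^{\we}\ar[r]\ar[d]_{\eta_{A^{\we}}} & Y_{A}\ar[d]^{\eta_{Y_{A}}} \\
L(A^{\we})\ar[r] & LY_{A}.
}
\]
The bottom arrow is a quasi-isomorphism. Indeed, a dg functor preserves cones, so $LY_{A}$ is the cone of $LX_{A}\ra L(A^{\we})$, and composition with $h_{A}$ contracts $LX_{A}$.

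The right-hand arrow is a quasi-isomorphism as well. By \eqref{words}, each value of its cokernel has an exhaustive filtration whose factors are direct sums of complexes of the form $\Hom(X_{A'},Y_{A})\otimes K$, and these are acyclic by Lemma \ref{Flatness}.

Hence $\eta_{A^{\we}}$ is isomorphic in $\cd\ca$ to $A^{\we}\ra Y_{A}$, whose target is in $\cy$ and whose cone is $X_{A}[1]\in\cx$.
\end{proof}

\subsection{The main theorem}\label{Main}

\begin{theorem}
Let $\ca$ be a small $k$-flat dg category and let $\cx$ be a smashing subcategory of $\cd\ca$, for instance the first class of a TTF triple $(\cx,\cy,\cz)$. The dg functor $F:\ca\ra\cb$ above is a homological epimorphism, it is bijective on objects, and $F_{*}$ has essential image $\cy=\cx^{\bot}$.
\end{theorem}
\begin{proof}
The modules $(FA)^{\we}$, $A\in\ca$, are all the representable $\cb$-modules. By Proposition \ref{Killing} and d\'evissage, $F_{*}$ takes values in $\cy$. For $A\in\ca$ and $N\in\cd\cb$, the composition
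\[(\cd\cb)((FA)^{\we},N)\arr{F_{*}}(\cd\ca)(F_{*}((FA)^{\we}),F_{*}N)\ra(\cd\ca)(A^{\we},F_{*}N)
\]
is the identity of $H^{0}N(FA)$. The second map is bijective, because $F_{*}N\in\cy$ and the cone of $\eta_{A^{\we}}$ is in $\cx$. So the first map is bijective. The objects $M$ such that $(\cd\cb)(M,N)\ra(\cd\ca)(F_{*}M,F_{*}N)$ is bijective for all $N$ form a localizing subcategory, which we have just seen contains the representables. Thus $F_{*}$ is fully faithful.

Its essential image is therefore localizing, and contains $F_{*}((FA)^{\we})\cong\tau^{\cy}(A^{\we})$ for all $A$. By d\'evissage applied to $\tau^{\cy}$, it contains $\cy$.
\end{proof}

\section{The parametrization of recollements}\label{Parametrization}

As in \cite{NS}, we call two homological epimorphisms starting in $\ca$ \emph{equivalent} when their restriction functors have the same essential image. We can now recover the theorem of \cite[section 5]{NS}.

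\begin{theorem}
Let $\cd$ be a triangulated category which is triangle equivalent to $\cd\ca$ for a small $k$-flat dg category $\ca$. The following are in bijection:
\begin{enumerate}[1)]
\item smashing subcategories of $\cd$,
\item TTF triples on $\cd$,
\item recollements of $\cd$, up to equivalence,
\item homological epimorphisms starting in $\ca$, up to equivalence.
\end{enumerate}
Each class in 4) has a representative which is bijective on objects. Moreover, $P\mapsto\Tria(P)$ maps the class of objects $P$ with $P^{\bot}$ closed under small coproducts onto 1).
\end{theorem}
\begin{proof}
We may assume $\cd=\cd\ca$. The bijection between 2) and 3) is the usual dictionary \cite[1.4.4]{BBD}, valid in any triangulated category. If $F$ is a homological epimorphism, the inclusion of the essential image $\cy$ of $F_{*}$ has both adjoints, so $({}^{\bot}\cy,\cy,\cy^{\bot})$ is a TTF triple. This gives a map from 4) to 2), injective by definition. Taking the first class of a triple gives an injective map from 2) to 1). By Theorem \ref{Main} their composition is surjective, even on epimorphisms which are bijective on objects. Hence both maps are bijective.

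In a compactly generated triangulated category, $\Tria(P)$ is an aisle for every object $P$: it is well generated \cite[Theorem 7.2.1]{Krause2010}, so its inclusion has a right adjoint by Brown representability \cite[Theorem 8.3.3]{Neeman}. Since $\Tria(P)^{\bot}=P^{\bot}$, the last map is well defined. If $\cx$ is smashing, d\'evissage applied to $\tau_{\cx}$ shows that $\cx=\Tria(\coprod_{A\in\ca}X_{A})$, which proves surjectivity.
\end{proof}

\section{Ideals of compact objects}\label{Ideals}

Now let $\cd$ be any compactly generated triangulated category and let $\cd^{c}$ be a small skeleton of its compact objects, so that $\cd=\Tria(\cd^{c})$. By an \emph{ideal} we mean a two-sided ideal $\ci$ of $\cd^{c}$ with $\ci[1]=\ci$. We write $\ci^{\bot}$ for the class of objects $Y$ such that $\cd(f,Y)=0$ for all $f\in\ci$. The ideal $\ci$ is:
\begin{enumerate}[1)]
\item \emph{idempotent} if each of its morphisms is a composition of two of its morphisms;
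\item \emph{closed} if it contains every $f$ such that $\cd(f,Y)=0$ for all $Y\in\ci^{\bot}$;
\item \emph{saturated} if, for every triangle $Q'\arr{c}Q\arr{u}Q''\ra Q'[1]$ and every $j:Q\ra S$ in $\cd^{c}$, the conditions $u\in\ci$ and $jc\in\ci$ imply $j\in\ci$.
\end{enumerate}
Closed ideals are saturated. Indeed, given $y:S\ra Y$ with $Y\in\ci^{\bot}$, we have $yjc=0$, so $yj$ factors through $u$ and vanishes.

For a smashing subcategory $\cx$, let $\ci_{\cx}$ consist of the morphisms of $\cd^{c}$ which factor through an object of $\cx$. Equivalently, these are the $f$ with $\cd(f,Y)=0$ for all $Y\in\cx^{\bot}$. Hence $\ci_{\cx}$ is a closed ideal.

The \emph{Milnor colimit} $\Mcolim M_{n}$ of a sequence $M_{0}\ra M_{1}\ra\dots$ is the cone of the endomorphism $\id-\sigma$ of $\coprod M_{n}$, where $\sigma$ is given by the morphisms of the sequence. For compact $Q$, it is well known that $\cd(Q,\Mcolim M_{n})=\varinjlim\cd(Q,M_{n})$. Let $\cp_{\ci}$ be the set of Milnor colimits of sequences of morphisms of $\ci$.

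\subsection{The smashing subcategory of an ideal}\label{From ideals}

The first step below is the argument of \cite[6.2]{NS} (\cf also \cite[section 4]{BKS}), and the second is a standard telescope. The class $\cu$ of the third step comes from \cite{Krause2005}. The direct proof that it is closed under extensions is what replaces the filtrations and the transfinite induction of \cite[6.3 and 6.4.3]{NS}, and it does not require $\cd$ to be algebraic.

\begin{proposition}
If $\ci$ is an idempotent ideal, then $\cx:=\Tria(\cp_{\ci})$ is smashing, $\cx^{\bot}=\ci^{\bot}$ and $\ci\subseteq\ci_{\cx}$. If $\ci$ is also saturated, then $\ci=\ci_{\cx}$.
\end{proposition}
\begin{proof}
\emph{First step: $\cx^{\bot}=\ci^{\bot}$.} Given $g_{0}\in\ci$, write inductively $g_{n}=g_{n+1}f_{n}$ with $f_{n},g_{n+1}\in\ci$. Then $g_{0}$ factors through the Milnor colimit of the $f_{n}$. Thus $\ci\subseteq\ci_{\cx}$ and $\cx^{\bot}\subseteq\ci^{\bot}$. Conversely, if $Y\in\ci^{\bot}$, then for any sequence in $\ci$ the functors $\cd(?,Y[i])$, $i\in\Z$, take $\id-\sigma$ to an identity. So $Y\in\cp_{\ci}^{\bot}=\cx^{\bot}$.

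\emph{Second step: $\cx$ is smashing.} By compactness, $\ci^{\bot}$ is closed under coproducts. Given $M$, put $M_{0}:=M$ and let $M_{n}\ra M_{n+1}$ be the cone of $\coprod P\ra M_{n}$, the coproduct running over all morphisms $P\ra M_{n}$ with $P\in\cp_{\ci}$. A morphism from a compact object to $Y:=\Mcolim M_{n}$ factors through some $M_{n}$. Precomposed with a morphism of $\ci$, it vanishes in $M_{n+1}$ by the first step. Hence $Y\in\ci^{\bot}$. Each $M\ra M_{n}$ has its cone in $\cx$, and $M$ is the Milnor colimit of the constant sequence. So the $3\times 3$ lemma \cite[1.1.11]{BBD} gives a morphism $M\ra Y$ with cone in $\cx$.

\emph{Third step: the saturated case.} Let $\cu$ be the class of objects $M$ such that every $Q\ra M$ with $Q\in\cd^{c}$ factors as $Q\ra S\ra M$ with $Q\ra S$ in $\ci$. It suffices to show $\cx\subseteq\cu$, since then $\ci_{\cx}\subseteq\ci$. The class $\cu$ contains $\cp_{\ci}$ and is closed under shifts and, by compactness, under coproducts. It remains to treat extensions.

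Let $M'\ra M\ra M''\ra M'[1]$ be a triangle with $M',M''\in\cu$, and let $f:Q\ra M$ with $Q\in\cd^{c}$. The composition $Q\ra M''$ factors through some $u:Q\ra Q''$ in $\ci$. Complete $u$ to a triangle $Q'\arr{c}Q\arr{u}Q''\ra Q'[1]$. Then $fc$ factors through $M'$, so $fc=gw$ with $w:Q'\ra R$ in $\ci$. Form the triangle
\[Q'\arr{\left[\begin{smallmatrix}c\\ -w\end{smallmatrix}\right]}Q\oplus R\arr{[\,j\ \ l\,]}S\ra Q'[1]
\]
in $\cd^{c}$. The morphism $[\,f\ \ g\,]$ vanishes on $Q'$, so $f$ factors through $j$. Since $jc=lw$ and $u$ belong to $\ci$, saturation gives $j\in\ci$.
\end{proof}

\subsection{The ideal of a smashing subcategory}\label{To ideals}

The next lemma is due to H.~Krause \cite[Theorem 4.2]{Krause2000}. We include a proof, which is his flat functor argument in elementary form.

\begin{lemma}
Let $\cx$ be smashing. Every morphism $f:Q\ra M$ with $Q\in\cd^{c}$ and $M\in\cx$ factors as $Q\ra R\ra M$ with $Q\ra R$ in $\ci_{\cx}$.
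\end{lemma}
\begin{proof}
The functor $H:=\cd(Q,\tau_{\cx}?)$ is homological and preserves coproducts. Let $\cj$ be the category of pairs $(R,x)$ with $R\in\cd^{c}$ and $x\in H(R)$, whose morphisms are those of $\cd^{c}$ respecting the chosen elements. It is cofiltered. Indeed, it has finite products, and if $u,v$ are parallel morphisms starting in $(R,x)$, then $x$ lifts to the fibre of $u-v$. Therefore
\[H':=\varinjlim_{(R,x)\in\cj^{op}}\cd(R,?)
\]
is homological and preserves coproducts. The natural map $H'(N)\ra H(N)$, which takes $g:R\ra N$ at $(R,x)$ to $H(g)(x)$, is bijective for $N\in\cd^{c}$: its inverse takes $x$ to $\id_{N}$ at $(N,x)$. As $\cd=\Tria(\cd^{c})$, the five lemma shows that it is always bijective. Regarding $f$ as an element of $H(M)$, we find $g:R\ra M$ and $x:Q\ra\tau_{\cx}R$ such that $f$ is the composition $Q\arr{x}\tau_{\cx}R\ra R\arr{g}M$.
\end{proof}

\subsection{The bijection}\label{Bijection}

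The following statement combines \cite[Corollary 12.5]{Krause2005} with the theorem and the corollary of \cite[6.4.2]{NS}. It may equally be read as a statement about TTF triples, since in a compactly generated category every smashing subcategory is the first class of one \cite[Proposition 5.5.1]{Krause2010}.

\begin{theorem}
An idempotent ideal is closed if and only if it is saturated. The map $\cx\mapsto\ci_{\cx}$ is a bijection from the smashing subcategories of $\cd$ onto the set of these ideals, with inverse
\[\ci\mapsto{}^{\bot}(\ci^{\bot})=\Tria(\cp_{\ci}).
\]
In particular, every smashing subcategory is of the form $\Tria(\cp)$ for a set $\cp$ of Milnor colimits of compact objects.
\end{theorem}
\begin{proof}
By Proposition \ref{From ideals}, a saturated idempotent ideal $\ci$ equals $\ci_{\cx}$ for the smashing subcategory $\cx=\Tria(\cp_{\ci})={}^{\bot}(\ci^{\bot})$. In particular it is closed.

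Conversely, let $\cx$ be smashing, and put $\cy:=\cx^{\bot}$ and $\ci:=\ci_{\cx}$. Write a morphism of $\ci$ as $Q\ra M\ra Q'$ with $M\in\cx$. Applying Lemma \ref{To ideals} to $Q\ra M$ expresses it as a composition of two morphisms of $\ci$. So $\ci$ is idempotent, and $\ci^{\bot}$ is triangulated by Proposition \ref{From ideals}. Clearly $\cy\subseteq\ci^{\bot}$. If $M\in\ci^{\bot}$, then $\tau_{\cx}M\in\cx\cap\ci^{\bot}$, and by Lemma \ref{To ideals} every morphism from a compact object to $\tau_{\cx}M$ vanishes. Thus $\tau_{\cx}M=0$ and $M\in\cy$. This proves $\ci^{\bot}=\cy$, whence $\cx={}^{\bot}(\ci^{\bot})$.
\end{proof}

\end{document}
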